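\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\renewcommand{\O}{\mathbb O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\lif}{\operatorname{lif}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\BRO}{\mathscr B_{\mathcal{RO}}(V)}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\EJ}{\textup{(Ext$_J$)}}
\newcommand{\LJ}{\textup{(Lif$_J$)}}

\begin{document}
\title[Octonionic functional calculus and sphere invariance]{Octonionic functional calculus without power-associativity, and the sphere invariance problem}
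\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huo, Ren, Sabadini and Xu recently constructed a Riesz--Dunford calculus for power-associative para-linear operators on Banach octonionic bimodules. Its values depend a priori on an imaginary unit $J\in\Sp^6$. They proposed removing power-associativity and studying the dependence on $J$. We settle both problems. First, we construct left and right slice regular calculi, independent of $J$, for every bounded para-linear operator. Second, we prove that on a domain enclosing both the pull-back and the push-forward spectrum the original calculi agree with ours. There they are independent of $J$ and satisfy the full product rule, and in finite dimension one spectrum suffices. Third, we determine what happens when only one spectrum is enclosed: as functions of $J$, the matrix coefficients that can occur are exactly the even real-analytic functions on $\Sp^6$. Thus operators that are not sphere invariant exist, and the asserted independence of the real part from $J$ needs an additional hypothesis.
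\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}
A holomorphic functional calculus is defined by integrating a resolvent along a curve in a complex plane. If the algebra of scalars contains many complex planes, one must know whether the choice of plane matters. The situation over the division algebras is as follows.
\begin{enumerate}
\item Over $\C$ there is one plane, and one obtains the Riesz--Dunford calculus \cite{DS}.
\item Over $\mathbb H$ the $S$-functional calculus is independent of the plane \cite{CSS}. Gantner \cite{Ga}, Vasilescu \cite{Va}, and Benabdi and Barraa \cite{BB} showed how to recover it from the Riesz--Dunford calculus of an associated complex operator.
\item Over $\O$ a calculus was introduced by Huo, Ren, Sabadini and Xu \cite{HRSX}. It applies to para-linear operators $T$ that are \textbf{power-associative}, which means that every $T^n$ is para-linear.
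\end{enumerate}

In the third theory $T$ has a pull-back spectrum $\sigma^*(T)$ and a push-forward spectrum $\sigma_*(T)$. Let $\Sp$ be the sphere of imaginary units and $R_s$ the right multiplication by $s$. For $J\in\Sp$, a slice preserving function $f$, and an admissible domain $U$ around $\sigma^*(T)$, respectively $\sigma_*(T)$, one sets
\begin{align}
f^*(T)_J&=\frac1{2\pi}\int_{\partial(U\cap\C_J)}(R_s-T)^{\circledcirc-}\odot(ds_Jf(s)),\label{old1}\\
f_*(T)_J&=\frac1{2\pi}\int_{\partial(U\cap\C_J)}(f(s)ds_J)\odot(R_s-T)^{-\circledcirc},\label{old2}
\end{align}
where $ds_J=-ds\,J$. The notation is recalled in Section \ref{sec:pre}. The main theorem of that paper \cite[Theorem 1.5]{HRSX} states that these operators are independent of $U$, that they are continuous in $J$, and that their real parts are independent of $J$. The operator $T$ is called left (right) \textbf{sphere invariant} if \eqref{old1} (respectively \eqref{old2}) is itself independent of $J$ for all $f$. For such operators the real part of a product rule is obtained in \cite[Theorem 1.8]{HRSX}.

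The problems listed in \cite[Section 10.3]{HRSX} include removing power-associativity, studying operators that are not sphere invariant (no example is given there), and finding spectral mapping and composition theorems. These are the subject of this article.

\subsection{Obstacles and Methods}
\begin{enumerate}
\item \textbf{The resolvent.} If $T$ is not power-associative, both of its spectra are unbounded (Remark \ref{rem:unb}), so the kernels in \eqref{old1} and \eqref{old2} must be replaced. We sum the resolvent series of \cite{HRSX} in closed form for every $T$. The sums $S_L^{-1}(s,T)$ and $S_R^{-1}(s,T)$ are slice regular outside the compact set
\[
\sigma_S(T)=\{s\in\O:\ Q_s(T):=T^2-2\re(s)T+|s|^2\text{ is not invertible}\}.
\]
This step combines the complexification method of the associative theory \cite{Va} with the maps $\ext$ and $\lif$ used in \cite{HRSX}.
\item \textbf{Holes that miss the real axis.} On such a hole, a function that is holomorphic on each slice need not be a slice function; compare \cite{Al}. Function theory alone therefore cannot compare different slices. We show algebraically that $Q_s(T)$ is surjective on spheres that avoid $\sigma^*(T)$ and injective on spheres that avoid $\sigma_*(T)$. To see what surjectivity alone permits, we encode an arbitrary analytic function of $J$ in an invertible system of octonionic linear equations. We then place this system in a hole of the spectrum of a bilateral shift. This construction is the longest part of the article.
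\end{enumerate}

\subsection{Main Results}
Throughout, $V\ne0$ is a Banach $\O$-bimodule and $\BRO$ is the space of bounded right para-linear operators. If $f$ is slice preserving with stem function $F$, then $F(T)$ denotes the Riesz--Dunford calculus of $T$ regarded as a real linear operator.

The first theorem has no power-associativity hypothesis, and it gives independence of $J$ for the whole operator.

\begin{thm}\label{A}
Let $T\in\BRO$, let $U$ be a Cauchy set containing $\sigma_S(T)$, and let $f\in\SR_\R(\overline U)$. For every $J\in\Sp$,
\begin{align*}
f^\sharp(T)&:=\frac1{2\pi}\int_{\partial(U\cap\C_J)}S_L^{-1}(s,T)\odot(ds_Jf(s))=\ext F(T),\\
f_\sharp(T)&:=\frac1{2\pi}\int_{\partial(U\cap\C_J)}(f(s)ds_J)\odot S_R^{-1}(s,T)=\lif F(T).
\end{align*}
In particular, both integrals are independent of $U$ and of $J$.
\end{thm}

The second theorem shows that this calculus extends that of \cite{HRSX} whenever the latter is multiplicative.

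\begin{thm}\label{B}
Let $T\in\BRO$ be power-associative and let $U$ be $T$-left-admissible. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma_S(T)\subseteq U$;
\item[(b)] $U$ is also $T$-right-admissible;
\item[(c)] for some $J$, $(fg)^*(T)_J=f^*(T)_J\circ g^*(T)_J$ for all $f,g\in\SR_\R(\overline U)$.
\end{enumerate}
If they hold, then for all $f\in\SR_\R(\overline U)$ and all $J\in\Sp$,
\begin{equation}\label{eq:all}
f^*(T)_J=f_*(T)_J=f^\sharp(T)=f_\sharp(T)=F(T).
\end{equation}
The same is true with left and right, and upper and lower stars, interchanged.
\end{thm}

Condition (a) is automatic in finite dimension and for all the examples in \cite{HRSX} (Corollary \ref{cor:auto}). It yields the product rule without real parts, and spectral mapping and composition theorems (Theorem \ref{thm:alg}). The third theorem describes the dependence on $J$ when (a) is not assumed. Put
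\[
U_0=\{a+bJ:\ J\in\Sp,\ a^2+b^2<16,\ a^2+(|b|-2)^2>\tfrac14\},\qquad f_0(s)=s(s^2+4)^{-1}.
\]

\begin{thm}\label{Cthm}
\begin{enumerate}
\item The maps $J\mapsto f^*(T)_J$ and $J\mapsto f_*(T)_J$ in \eqref{old1} and \eqref{old2} are always even and real-analytic.
\item Conversely, let $h:\Sp\to\O$ be even and real-analytic. There are a power-associative operator $T$ on $V=\ell^2\otimes\O$ for which $U_0$ is left-admissible, a vector $v\in\re V$, and a bounded octonionic linear functional $\phi$ such that
\[
\phi\big(f_0^*(T)_J\,v\big)=h(J)\qquad\text{for all }J\in\Sp.
\]
The corresponding statement holds for the right calculus.
\end{enumerate}
\end{thm}

For $h(J)=\langle J,e_1\rangle^2$ we obtain an operator that is not sphere invariant, and for which even $\re f_0^*(T)_J$ depends on $J$. So the last assertion of \cite[Theorem 1.5]{HRSX} does not hold in the stated generality. Remark \ref{rem:gap} locates the step concerned, and Theorem \ref{B} is a corrected statement with a stronger conclusion.

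\section{Preliminaries}\label{sec:pre}

\subsection{Octonions}
Let $e_0=1,e_1,\dots,e_7$ be the standard orthonormal basis of $\O$. For $J\in\Sp$ put $J_k=\langle J,e_k\rangle$, $1\le k\le7$, and let $\pi_J$ be the orthogonal projection onto $\C_J=\R+\R J$. If $a\perp\C_J$, then $a\C_J\perp\C_J$. We use two standard facts about left multiplications (see \cite{Ba}). The maps $L_{e_k}$ generate the algebra $\operatorname{End}_\R(\O)$. The maps $L_{e_k}$ $(1\le k\le 7)$ and $L_{e_k}L_{e_l}$ $(1\le k<l\le7)$ form a basis of its skew-symmetric elements.

The imaginary unit of $\C$ is written $\imath$. For $\lambda=a+\imath b$ put $\lambda_J=a+bJ$, and for $s=\lambda_J$ put $[s]=\{\lambda_I:I\in\Sp\}$.

\subsection{Para-linear operators}
The following facts are taken from \cite[Sections 2 and 3]{HRSX}. We have $V=X\otimes\O$ with $X=\re V$, and $\re$, $\pi_J$, $L_p$, $R_p$ act on the second factor. A bounded real linear map $A$ is (right) \textbf{para-linear} if $\re A(xp)=\re(A(x)p)$ for all $x\in V$ and $p\in\O$. Equivalently, $A=\sum_{i=0}^7A_i\otimes L_{e_i}$ with bounded \emph{components} $A_i$ on $X$. Then
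\[
A\odot p=\sum A_i\otimes L_{e_ip},\qquad p\odot A=\sum A_i\otimes L_{pe_i},
\]
and the real part of $A$ is $A_0\otimes1$. In particular
\begin{equation}\label{eq:odot}
(A\odot p)(v)=A(v)p=A(vp),\qquad \re\big((p\odot A)(x)\big)=\re(A(x)p)\qquad(v\in X,\ x\in V).
\end{equation}
The \emph{octonionic linear} maps are those of the form $A_0\otimes1$, which we identify with $A_0$. Composition with them on either side preserves para-linearity.

For a real linear map $A$ consider the conditions
\[
\EJ\quad AR_J\pi_J=R_JA\pi_J,\qquad\qquad \LJ\quad \pi_JAR_J=R_J\pi_JA.
\]
Para-linearity is equivalent to \EJ\ for all $J$, and also to \LJ\ for all $J$.

A para-linear map is determined by its restriction to $X$, and also by the real parts of its values. For a bounded real linear $S$ we write $\ext S$ and $\lif S$ for the para-linear maps with
\[
(\ext S)(v)=Sv\quad(v\in X),\qquad \re\big((\lif S)(x)\big)=\re(Sx)\quad(x\in V).
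\]
Thus $\ext$ and $\lif$ are bounded projections onto $\BRO$. The regular composition $A\circledcirc B$ is $\ext(AB)$ if $B$ is para-linear and $\lif(AB)$ if $A$ is para-linear. The two agree when both apply. Finally, $S^{\circledcirc n}=\ext S^n$, $S^{n\circledcirc}=\lif S^n$, $S^{\circledcirc-}=\ext S^{-1}$ and $S^{-\circledcirc}=\lif S^{-1}$.

\subsection{Slice regular functions}
A \textbf{Cauchy set} is a set $U=\{\lambda_J:\lambda\in D,\ J\in\Sp\}$, where $D\subset\C$ is bounded, open and invariant under conjugation, and $\partial D$ consists of finitely many piecewise $C^1$ Jordan curves. We call $D$ the \emph{trace} of $U$ and orient $\partial D$ positively. The trace need not be connected or meet $\R$.

We define slice regular functions through stem functions \cite{GP}. For an axially symmetric open set $\Omega$, the space $\SR_\R(\Omega)$ consists of the functions $f(\lambda_J)=F(\lambda)_J$, where $F$ is holomorphic and $F(\bar\lambda)=\overline{F(\lambda)}$. The spaces $\SR^L(\Omega)$ and $\SR^R(\Omega)$ consist of the sums $\sum f_{(i)}e_i$ and $\sum e_if_{(i)}$ with $f_{(i)}\in\SR_\R(\Omega)$. We write $\overline U$ in place of $\Omega$ for functions defined near $\overline U$. By the representation formula, the functions to which \cite{HRSX} applies its calculus are of this kind.

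We write $\spec(T)$ for the spectrum of the complexification of $T$. If $\spec(T)\subset D$, the operator $F(T)=\frac1{2\pi\imath}\int_{\partial D}F(\lambda)(\lambda-T)^{-1}d\lambda$ commutes with complex conjugation, so it is a real linear operator on $V$ (see \cite[Theorem 1]{Va}).

\section{The resolvent operators}
For $s=\lambda_J$ we have
\begin{equation}\label{eq:fact}
Q_s(T)=(\lambda-T)(\bar\lambda-T)=(\bar\lambda-T)(\lambda-T).
\end{equation}
Hence $\sigma_S(T)=\{\lambda_J:\lambda\in\spec(T),\ J\in\Sp\}$. This set is nonempty, compact and axially symmetric, and it lies in $\{|s|\le\|T\|\}$.

\begin{mydef}
For $T\in\BRO$ and $s\notin\sigma_S(T)$ set
\begin{align*}
S_L^{-1}(s,T)&=\ext\big(Q_s(T)^{-1}\big)\odot\bar s-\ext\big(TQ_s(T)^{-1}\big),\\
S_R^{-1}(s,T)&=\bar s\odot\lif\big(Q_s(T)^{-1}\big)-\lif\big(TQ_s(T)^{-1}\big).
\end{align*}
\end{mydef}

For bounded real linear $A,B$ define
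\[
\kappa^L_J(A+\imath B)=\ext A+(\ext B)\odot J,\qquad \kappa^R_J(A+\imath B)=\lif A+J\odot\lif B.
\]
These maps are bounded and real linear. Since $(pJ)J=J(Jp)=-p$ in $\O$,
\begin{equation}\label{eq:kappa}
\kappa_J^L(zZ)=\kappa_J^L(Z)\odot z_J,\qquad \kappa_J^R(zZ)=z_J\odot\kappa_J^R(Z)\qquad(z\in\C).
\end{equation}

\begin{prop}\label{prop:res}
For $s=\lambda_J\notin\sigma_S(T)$ we have $S_L^{-1}(s,T)=\kappa_J^L((\lambda-T)^{-1})$ and $S_R^{-1}(s,T)=\kappa_J^R((\lambda-T)^{-1})$. Thus both are slice functions of $s$ with holomorphic stems. For $|s|>\|T\|$,
\[
S_L^{-1}(s,T)=\sum_{n\ge0}T^{\circledcirc n}\odot s^{-1-n},\qquad S_R^{-1}(s,T)=\sum_{n\ge0}s^{-1-n}\odot T^{n\circledcirc}.
\]
\end{prop}
\begin{proof}
Apply \eqref{eq:kappa} to $(\lambda-T)^{-1}=\bar\lambda Q_s(T)^{-1}-TQ_s(T)^{-1}$ and to the Neumann series.
\end{proof}

\section{Comparison of the octonionic spectra}

\subsection{The pull-back and push-forward spectra}
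We recall the definitions from \cite[Sections 5--7]{HRSX}. A point $s\in\C_J$ belongs to $\rho_J^*(T)$ if $R_s-T$ is invertible and every power of $(R_s-T)^{-1}$ satisfies \EJ. One puts $\sigma^*(T)=\bigcup_J(\C_J\setminus\rho_J^*(T))$ and $\rho^*(T)=\O\setminus\sigma^*(T)$. A Cauchy set is \textbf{$T$-left-admissible} if it contains the closure of $\sigma^*(T)$ and its trace is connected, meets $\R$ and has $C^1$ boundary curves. The sets $\rho_{*J}(T)$, $\sigma_*(T)$, $\rho_*(T)$ and \textbf{$T$-right-admissibility} are defined in the same way from \LJ.

\begin{lemma}\label{lem:powers}
Let $G\subseteq\C_J$ be open. If $(R_s-T)^{-1}$ exists and satisfies \EJ\ for all $s\in G$, then $G\subseteq\rho_J^*(T)$. The same holds for \LJ\ and $\rho_{*J}(T)$.
\end{lemma}
\begin{proof}
Each condition defines a closed subspace of operators. The $n$th derivative of $(R_s-T)^{-1}$ in the real direction is $(-1)^nn!\,(R_s-T)^{-n-1}$.
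\end{proof}

\begin{rem}\label{rem:unb}
If $\sigma^*(T)$ or $\sigma_*(T)$ is bounded, then $(r-T)^{-1}=\sum r^{-1-n}T^n$ is para-linear for all large real $r$. Hence so is every $T^n$. Admissible domains therefore exist only for power-associative operators.
\end{rem}

\subsection{Relation with the $S$-spectrum}
In this subsection $T\in\BRO$ and $s\in\O$ are fixed. We write $Q=Q_s(T)$ and $G_t=(R_t-T)^{-1}$.

\begin{lemma}\label{lem:half}
\begin{enumerate}
\item If $[s]\subseteq\rho^*(T)$, then $Q$ is surjective, and
\begin{equation}\label{eq:h1}
QG_t\pi_J=(R_{\bar t}-T)\pi_J\qquad(J\in\Sp,\ t\in[s]\cap\C_J).
\end{equation}
\item If $[s]\subseteq\rho_*(T)$, then $Q$ is bounded below, and
\begin{equation}\label{eq:h2}
\pi_JG_tQ=\pi_J(R_{\bar t}-T)\qquad(J\in\Sp,\ t\in[s]\cap\C_J).
\end{equation}
\end{enumerate}
In either case $Q$ is invertible if $s$ is real.
\end{lemma}
\begin{proof}
For real $s$ we have $Q=(R_s-T)^2$, which gives the last assertion.

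(1) Let $z\in\pi_JV$ and $y=G_tz$. By \EJ, $yt=G_t(zt)$. Hence $Ty=yt-z$ and $T(yt)=yt^2-zt$, so $T^2y=yt^2-zt-Tz$. Since $t^2-2\re(s)t+|s|^2=0$, we get $Qy=z\bar t-Tz$, which is \eqref{eq:h1}. Subtracting the identities for $t$ and $\bar t$ gives $Q(G_t-G_{\bar t})z=z(\bar t-t)$. For nonreal $s$ the range of $Q$ therefore contains every $\pi_JV$, and these subspaces span $V$.

(2) The operator $\Gamma=\pi_JG_t$ commutes with $R_t$ by \LJ. Hence $\Gamma T=R_t\Gamma-\pi_J$ and $\Gamma T^2=R_t^2\Gamma-R_t\pi_J-\pi_JT$, which gives \eqref{eq:h2}. Subtraction yields $\pi_J(G_t-G_{\bar t})Q=R_{\bar t-t}\pi_J$. For nonreal $s$ this bounds $\|\pi_Jx\|$ by a multiple of $\|Qx\|$. Taking $J=e_1,\dots,e_7$ bounds $\|x\|$.
\end{proof}

\begin{lemma}\label{lem:both}
Suppose that $Q$ is invertible and that $[s]\subseteq\rho^*(T)$ or $[s]\subseteq\rho_*(T)$. Then $A=Q^{-1}$ and $TA$ are para-linear. For all $J$ and $t\in[s]\cap\C_J$, the operator $G_t$ satisfies both \EJ\ and \LJ, and
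\[
\ext G_t=S_L^{-1}(t,T),\qquad \lif G_t=S_R^{-1}(t,T).
\]
\end{lemma}
\begin{proof}
Consider the identities
\begin{equation}\label{eq:two}
G_t\pi_J=(AR_{\bar t}-TA)\pi_J,\qquad \pi_JG_t=R_{\bar t}\pi_JA-\pi_JTA.
\end{equation}
If $s$ is real, then $A=G_s^2$ and $TA=sG_s^2-G_s$ are para-linear by hypothesis. Let $s$ be nonreal and $[s]\subseteq\rho^*(T)$. The first identity holds by \eqref{eq:h1}, so $(G_t-G_{\bar t})\pi_J=AR_{\bar t-t}\pi_J$. Thus $A$ satisfies \EJ, and then so does $TA$. As $J$ is arbitrary, both are para-linear. If $[s]\subseteq\rho_*(T)$, the second identity holds by \eqref{eq:h2}. Then $\pi_J(G_t-G_{\bar t})=R_{\bar t-t}\pi_JA$, and we conclude in the same way using \LJ.

In all cases $A$ and $TA$ now satisfy both conditions. Therefore
\begin{align*}
(R_t-T)(AR_{\bar t}-TA)\pi_J&=\big(|t|^2A-TA(R_t+R_{\bar t})+T^2A\big)\pi_J=\pi_J,\\
(R_{\bar t}\pi_JA-\pi_JTA)(R_t-T)&=\pi_J\big(|t|^2A-(R_t+R_{\bar t})TA+T^2A\big)=\pi_J.
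\end{align*}
So both identities in \eqref{eq:two} hold, and $G_t$ satisfies both conditions. The last two formulas follow from \eqref{eq:odot}, by restricting the first identity to $\re V$ and taking real parts in the second.
\end{proof}

\begin{lemma}\label{lem:bdry}
If $U$ is $T$-left-admissible or $T$-right-admissible, with trace $D$, then $D$ contains $\partial\spec(T)$ and $\R\cap\spec(T)$.
\end{lemma}
\begin{proof}
Let $\lambda\notin D$. By Lemma \ref{lem:half} and \eqref{eq:fact}, $\lambda-T$ is surjective or bounded below, and it is invertible if $\lambda$ is real. A boundary point of the spectrum is an approximate eigenvalue of both the operator and its adjoint. At such a point $\lambda-T$ is neither bounded below nor surjective.
\end{proof}

\section{Octonionic functional calculus}

\subsection{Arbitrary para-linear operators}
\begin{proof}[Proof of Theorem \ref{A}]
For $s=\lambda_J$ we have $ds_Jf(s)=(-\imath F(\lambda)\,d\lambda)_J$. By Proposition \ref{prop:res} and \eqref{eq:kappa}, the first integral equals
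\[
\kappa_J^L\Big(\frac1{2\pi\imath}\int_{\partial D}F(\lambda)(\lambda-T)^{-1}d\lambda\Big)=\kappa_J^L(F(T)).
\]
Since $F(T)$ is a real operator, this is $\ext F(T)$. In the same way the second integral is $\kappa_J^R(F(T))=\lif F(T)$.
\end{proof}

\begin{mydef}\label{def:calc}
For $f=\sum f_{(i)}e_i\in\SR^L(\overline U)$ and $g=\sum e_ig_{(i)}\in\SR^R(\overline U)$ put
\[
f^\sharp(T)=\sum_i f_{(i)}^\sharp(T)\odot e_i,\qquad g_\sharp(T)=\sum_i e_i\odot (g_{(i)})_\sharp(T).
\]
\end{mydef}
The same rule extends \eqref{old1} and \eqref{old2} in \cite{HRSX}. So \eqref{eq:all} implies $f^*(T)_J=f^\sharp(T)$ and $g_*(T)_J=g_\sharp(T)$ for these functions too. The next result shows that our choice of calculus is forced.

\begin{prop}
Let $T\in\BRO$ and let $\Omega\supseteq\sigma_S(T)$ be open and axially symmetric. Write $q$ for the identity function. Then $f\mapsto f^\sharp(T)$ is the only real linear map $\Phi:\SR_\R(\Omega)\to\BRO$ that is continuous for locally uniform convergence and satisfies
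\[
\Phi(1)=I,\qquad \Phi(qf)=T\circledcirc\Phi(f).
\]
\end{prop}
\begin{proof}
The map $f\mapsto\ext F(T)$ has these properties. Conversely, they imply $\Phi(Pf)v=P(T)\Phi(f)v$ for real polynomials $P$ and $v\in\re V$. Let $f=P_1/P_2$, where $P_2$ has no zero in $\Omega$. Then $P_2(T)\Phi(f)v=P_1(T)v$ and $P_2(T)$ is invertible, so $\Phi(f)=\ext F(T)$. Such $f$ are dense by Runge's theorem.
\end{proof}

\subsection{Power-associative operators}
\begin{proof}[Proof of Theorem \ref{B}]
If (b) holds and $s\notin U$, then $[s]\subseteq\rho^*(T)\cap\rho_*(T)$. By Lemma \ref{lem:half}, $Q_s(T)$ is invertible. This proves (a).

Assume (a). Let $K$ be the union of $\sigma_S(T)$ and the spheres $[s]$ with $s$ in the closure of $\sigma^*(T)$. It is a compact axially symmetric subset of $U$, and Lemma \ref{lem:both} applies at every $s\notin K$. By Lemma \ref{lem:powers}, $\C_J\setminus K\subseteq\rho_{*J}(T)$ for every $J$. Hence $\sigma_*(T)\subseteq K$, which proves (b).

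Lemma \ref{lem:both} also shows that on $\partial U$ the kernels in \eqref{old1} and \eqref{old2} are those of Theorem \ref{A}. Moreover, the real and imaginary components of $(\lambda-T)^{-1}=(\bar\lambda-T)Q_s(T)^{-1}$ are para-linear for $\lambda\in\partial D$. So $F(T)$ is para-linear, and $\ext F(T)=\lif F(T)=F(T)$. This proves \eqref{eq:all}, and (c) follows.

Assume (c). For real polynomials $P$ one has $P^*(T)_J=P(T)$ \cite[Theorem 7.7]{HRSX}. If $s\notin\overline U$, then $1/Q_s\in\SR_\R(\overline U)$, so (c) makes $Q_s(T)$ invertible. Thus $\spec(T)\subseteq\overline D$. Every point of $\partial D$ is a limit of points outside $\overline D$. A point of $\spec(T)\cap\partial D$ would therefore lie in $\partial\spec(T)$, contrary to Lemma \ref{lem:bdry}. This proves (a).

The lemmas are symmetric in the two spectra, and $P_*(T)_J=P(T)$ by \cite[Theorem 7.14]{HRSX}. So the same argument proves the right-handed statement.
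\end{proof}

\begin{cor}\label{cor:auto}
Let $T$ be power-associative, and let $U$ be $T$-left-admissible or $T$-right-admissible with trace $D$. Each of the following implies $\sigma_S(T)\subseteq U$, and hence \eqref{eq:all}:
\begin{enumerate}
\item every component of $\C\setminus D$ meets $\R$;
\item $\spec(T)$ has empty interior, for example if $\dim V<\infty$ or $T$ is compact;
\item $T=T_0\otimes1+T_1\otimes L_I$ for some $I\in\Sp$;
\item the eight components of $T$ commute.
\end{enumerate}
In cases \textup{(2)--(4)}, $T$ is left and right sphere invariant.
\end{cor}
\begin{proof}
By Lemma \ref{lem:bdry}, each component of $\C\setminus D$ either misses $\spec(T)$, or lies in its interior and misses $\R$. This settles (1) and (2). Now let $s\notin U$. In case (3), $T$ commutes with $R_I$, so $Q_s(T)=(R_t-T)(R_{\bar t}-T)$ for $t\in[s]\cap\C_I$. Both factors are invertible.

In case (4) we use the following identities, which are polynomial in the coordinates of $q\in\O$:
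\[
\det(R_s-L_q)=|Q_s(q)|^2\,|\bar s-q|^4,\qquad \det Q_s(L_q)=|Q_s(q)|^8.
\]
For the first, write $\O=\mathbb H\oplus\mathbb H\ell$ with $s,q\in\mathbb H$. On $\mathbb H$ the determinant is $|Q_s(q)|^2$, and on $\mathbb H\ell$ the map is $x\ell\mapsto(x(\bar s-q))\ell$. The second holds because $Q_s(L_q)=L_{Q_s(q)}$. Now $R_s-T$ and its inverse are $8\times8$ matrices over the bicommutant of the components of $T$, which is a commutative algebra. So $\det(R_s-T)$ is invertible there. Substituting the components of $T$ in the two identities shows that $\det Q_s(T)$ is invertible, and hence so is $Q_s(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}(1)]
The operator $a+bR_J-T$ is affine in $J$, and it is invertible for $(a+\imath b,J)$ in the compact set $\partial D\times\Sp$. Its inverse thus extends holomorphically in $J$ to a complex neighbourhood of $\Sp$ that does not depend on $a+\imath b\in\partial D$. The remaining factor in each integrand is affine in $J$, so the integrals are real-analytic. Replacing $J$ by $-J$ reverses the orientation of $\C_J$ and the sign of $ds_J$, so the integrals are even.
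\end{proof}

\section{Examples}

\subsection{Two matrices}
\begin{eg}
On $\O^2$ let $T=\left(\begin{smallmatrix}0&e_1\\e_2&0\end{smallmatrix}\right)$. Its square $\operatorname{diag}(L_{e_1}L_{e_2},L_{e_2}L_{e_1})$ is not para-linear, so $T$ has no admissible domain. Since $T^4=-I$ and $T$ is similar to $-T$, we have $\sigma_S(T)=\{(\pm1+J)/\sqrt2:J\in\Sp\}$. Theorem \ref{A} applies near these two spheres.
\end{eg}

\begin{eg}\label{eg:two}
For $T=\left(\begin{smallmatrix}0&-e_1\\e_1&0\end{smallmatrix}\right)$ it is shown in \cite[Section 8.3]{HRSX} that $\sigma^*(T)$ is a six-dimensional sphere, and that spectral mapping fails for $\sigma^*$. Here $T^2=I$ and $\sigma_S(T)=\{\pm1\}$. So Theorem \ref{A} can admit more functions even for power-associative operators.
\end{eg}

The rest of this section proves Theorem \ref{Cthm}(2).

\subsection{Finite systems of equations}
A \textbf{pencil} is a family $M_J=A+WR_J$, $J\in\Sp$, of maps between two bimodules, where $A$ is para-linear and $W$ is octonionic linear. A pencil $\O^n\to\O^d$ is a list of $d$ \emph{rows} in $n$ octonionic unknowns. Each row is a sum of terms $px$ and $\beta\,xJ$, where $x$ is an unknown and $p\in\O$, $\beta\in\R$ are constants. Put $\tau_J=1-\pi_J$, and write $x\equiv y$ if $x-y\in\C_J$.

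A \textbf{register} consists of eight unknowns $x_0,\dots,x_7$ and the $56$ rows
\begin{equation}\label{eq:reg}
x_k-e_kx_0,\qquad e_kx_l+e_lx_k+2\delta_{kl}x_0\qquad(1\le k,l\le7).
\end{equation}
We call $x_0$ its \emph{leading unknown}.

\begin{lemma}\label{lem:reg}
Fix $J\in\Sp$.
\begin{enumerate}
\item If $e_ix\equiv0$ for $0\le i\le7$, then $x=0$.
\item The rows \eqref{eq:reg} all lie in $\C_J$ if and only if $x_k=e_kx_0$ for all $k$. In that case they vanish.
\item We have $(e_iw)J\equiv e_iw'$ for $0\le i\le7$ if and only if $w\in\C_J$ and $w'=wJ$. In that case the congruences are equalities.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $x\ne0$, then $\O x=\O\not\subseteq\C_J$.

(2) By alternativity the rows vanish when $x_k=e_kx_0$. For the converse we may subtract this solution and assume $x_0=0$. For imaginary $a=\sum a_ke_k$ put $x(a)=\sum a_kx_k$. Then $x(a)\in\C_J$ and $ax(b)+bx(a)\in\C_J$ for all imaginary $a,b$. Let $0\ne a\perp\C_J$. Taking $b=a$ gives $x(a)=0$, since $a\C_J\perp\C_J$. Taking $b=J$ then gives $x(J)=0$.

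(3) Put $\delta=w'-wJ$. The condition says that $(pw)J-p(wJ)\equiv p\delta$ for all $p\in\O$. Taking $p=1$ gives $\delta\in\C_J$. Suppose $w\notin\C_J$. For $p=\tau_Jw$ the left side vanishes, so $\delta=0$. Next take $p\ne0$ orthogonal to the quaternion algebra generated by $w$ and $J$. By the Cayley--Dickson formula the left side is $p(Jw-wJ)$. This is nonzero and orthogonal to $\C_J$, a contradiction. Hence $w\in\C_J$. For such $w$ the left side always vanishes, and (1) finishes the proof.
\end{proof}

Put $J_0=1$. Let $y(J)\in\O^{128}$ be the vector with entries $J_ke_i$ and $J_ke_iJ$, $0\le i,k\le7$.

\begin{lemma}\label{lem:device}
There is a pencil $\Delta_J:\O^{128}\to\O^d$, with $d-1$ divisible by $4$, such that for all $J$
\[
\ker(\tau_J\Delta_J)=\ker\Delta_J=\{y(J)c:c\in\C_J\}.
\]
\end{lemma}
\begin{proof}
Take sixteen registers, with leading unknowns $w_0,\dots,w_7,w_0',\dots,w_7'$. By Lemma \ref{lem:reg}(2), in further rows we may represent $e_iw_k$ and $e_iw_k'$ by unknowns. Hence we may use the terms $(e_iw_k)J$. We may also use $mw_k$ and $mw_k'$ for any skew-symmetric $m\in\operatorname{End}_\R(\O)$, since $m$ is a linear combination of maps $L_{e_i}$ and $L_{e_i}L_{e_j}$.

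Add the rows $(e_iw_k)J-e_iw_k'$ for $0\le i,k\le7$. By Lemma \ref{lem:reg}(3), they impose exactly $w_k\in\C_J$ and $w_k'=w_kJ$. Next put $m_{ab}z=\langle e_b,z\rangle e_a-\langle e_a,z\rangle e_b$, and add the rows
\begin{equation}\label{eq:rows}
m_{a0}w_b-m_{b0}w_a-m_{ab}w_0',\qquad m_{a0}w_b'-m_{b0}w_a'+m_{ab}w_0\qquad(1\le a<b\le7).
\end{equation}
For $c=\alpha+\beta J$ we have $m_{a0}c=\alpha e_a-\beta J_a$, and so
\[
J_b\,m_{a0}c-J_a\,m_{b0}c=\alpha(J_be_a-J_ae_b)=m_{ab}(cJ).
\]
Applying this to $c$ and to $cJ$ shows that the rows \eqref{eq:rows} vanish when $w_k=J_kc$ and $w_k'=J_kcJ$. This solution is $y(J)c$.

Conversely, suppose that all rows lie in $\C_J$. After subtracting $y(J)w_0$ we may assume $w_0=w_0'=0$. With $\alpha_k=\re w_k$, the first family in \eqref{eq:rows} gives $\alpha_be_a-\alpha_ae_b\in\C_J$ for all $a,b$. These vectors span a six-dimensional space unless all $\alpha_k$ vanish. So $\re w_k=0$. The second family gives $\re(w_kJ)=0$ in the same way. Hence $w_k=0$. Finally, add zero rows to adjust $d$.
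\end{proof}

The \textbf{cell} $E:\O^8\to\O^{64}$ is a register together with the eight rows $e_ix_0$. By Lemma \ref{lem:reg}, $\tau_JE$ is injective. So its range has codimension $384-64=8\cdot40$ in $(\C_J^\perp)^{64}$. The range of $\tau_J\Delta_J$ has codimension $6d-1022$ in $(\C_J^\perp)^d$. By the choice of $d$ this equals $8m$ for an integer $m\ge1$.

\begin{lemma}\label{lem:compl}
There are maps $\varphi_J\in\Hom_\R(\O^{40},\O^{64})$ and $\psi_J\in\Hom_\R(\O^m,\O^d)$, polynomial in $J$, such that the following are bijections for all $J$:
\begin{align*}
\O^8\oplus\O^{40}&\to(\C_J^\perp)^{64},&(x,u)&\mapsto\tau_J(Ex+\varphi_Ju),\\
(\ker\Delta_J)^\perp\oplus\O^m&\to(\C_J^\perp)^d,&(\xi,u')&\mapsto\tau_J(\Delta_J\xi+\psi_Ju').
\end{align*}
\end{lemma}
\begin{proof}
The orthogonal complements of the two ranges form real vector bundles over $\Sp$, of ranks $320$ and $8m$. Every real bundle of rank $n\ge7$ over the six-sphere is trivial, because $\pi_5(O(n))=0$ \cite{Bo}. Trivializations give continuous maps with the required property. The property is stable under uniformly small perturbations, so the Weierstrass theorem gives polynomial ones.
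\end{proof}

The maps $\varphi_J$ and $\psi_J$ are not pencils. We produce them with auxiliary unknowns, adapting the linearization device that goes back to Higman \cite{Hi}. A \textbf{circuit} with input $u\in\O^n$ and $N$ cells is a pencil
\[
\mathcal C_J:\O^n\oplus(\O^8)^N\to(\O^{64})^N
\]
with the following two properties. Its $\nu$th block is $Ex^{(\nu)}$ plus a pencil in $u,x^{(1)},\dots,x^{(\nu-1)}$. There is a real linear map $\chi_J$, polynomial in $J$, with $\mathcal C_J(u,\chi_Ju)=0$ for all $u$ and $J$. We say that the circuit \emph{computes} each octonionic coordinate of $(u,\chi_Ju)$.

\begin{lemma}\label{lem:circ}
Any finite family of polynomial maps $\Sp\to\Hom_\R(\O^n,\O)$ is computed by a circuit.
\end{lemma}
\begin{proof}
Circuits with the same input can be concatenated, so it is enough to treat one map. The coordinates of $u$ are computable. Let the unknowns $z,z'$ compute $\gamma,\gamma'$, and let $\alpha,\alpha'\in\R$. Append a cell whose last eight rows are changed to $e_ix_0-e_i(\alpha z+\alpha'z')$. Its rows vanish for $x_k=e_k(\alpha\gamma+\alpha'\gamma')$. So the computable maps form a real vector space that is stable under each $L_{e_k}$, and hence under $\operatorname{End}_\R(\O)$.

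Now let $\gamma$ be computable and real-valued, and let $z_i$ compute $e_i\gamma$. Append a cell whose last eight rows are $e_ix_0-z_iJ$. Since $\gamma$ is real, its rows vanish for $x_k=e_k(\gamma J)$. Thus $\gamma J$ is computable, and so are its real coordinates $J_k\gamma$. By induction on the degree, every map $P(J)\langle u_j,e_l\rangle e_i$ with $P$ a real polynomial is computable. These maps span all polynomial maps.
\end{proof}

\subsection{An invertible pencil}
Let $H=\bigoplus_{n\ge0}(\R^7)^{\otimes n}$ be the real full Fock space, with vacuum vector $\omega$ and creation operators $S_k\eta=e_k\otimes\eta$. For $0<r<1$ the operator $K_J=r\sum_{k=1}^7J_kS_k$ has norm $r$, and $(1-K_J)^{-1}\omega=\sum_nr^nJ^{\otimes n}$.

\begin{lemma}\label{lem:fock}
Let $h:\Sp\to\R$ be real-analytic. For every $r<1$ close enough to $1$ there is $\eta\in H$ with $h(J)=\langle(1-K_J)^{-1}\omega,\eta\rangle$ for all $J$.
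\end{lemma}
\begin{proof}
The function $h$ extends holomorphically to a neighbourhood of $\Sp$ in the quadric $\{z\in\C^7:\sum z_k^2=1\}$. On the quadric $|z|^2=1+2|\operatorname{Im}z|^2$. So for some $R>1$ this neighbourhood contains the part of the quadric in the ball $|z|<R$. By Cartan's extension theorem, a holomorphic function on a closed complex submanifold of a ball extends to the ball \cite[Chapter VIII]{GR}. Let $\sum P_n$ be the homogeneous expansion of such an extension, and fix $1<R_1<R$. By Cauchy's estimates $|P_n|\le CR_1^{-n}$ on the unit sphere of $\C^7$.

Write $P_n(z)=\sum c_\alpha z^\alpha$ as the bilinear pairing of $z^{\otimes n}$ with a symmetric tensor $t_n$. With $d\sigma$ the normalized surface measure,
\[
\|t_n\|^2=\sum_{|\alpha|=n}\frac{\alpha!}{n!}|c_\alpha|^2=\binom{n+6}6\int_{|z|=1}|P_n|^2\,d\sigma\le\binom{n+6}6C^2R_1^{-2n}.
\]
For $1/R_1<r<1$ take $\eta=\sum r^{-n}\re t_n$.
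\end{proof}

\begin{prop}\label{prop:pencil}
Let $h:\Sp\to\O$ be real-analytic. There are a separable real Hilbert space $Y$, a pencil $M_J$ on $Y\otimes\O$, a vector $v_0\in Y$ and a bounded octonionic linear functional $\phi_0$ such that, for all $J$, the operator $M_J$ is invertible, $M_J^{-1}$ satisfies \EJ, and $\phi_0(M_J^{-1}v_0)=h(J)$.
\end{prop}
\begin{proof}
\emph{Step 1: definition of the pencil.} By Lemma \ref{lem:fock} choose $r$ and $\eta_0,\dots,\eta_7\in H$ with
\begin{equation}\label{eq:hJ}
h(J)=\sum_i\langle(1-K_J)^{-1}\omega,\eta_i\rangle e_i.
\end{equation}
By Lemma \ref{lem:circ} choose a circuit $\mathcal C_J$ with input $(u',u)\in\O^m\oplus\O^{40}$ and $N\ge1$ cells that computes the coordinates of $\psi_Ju'$ and $\varphi_Ju$. Selecting these coordinates defines octonionic linear maps $\Pi'$ and $\Pi$, independent of $J$, with
\[
\Pi'\big(u',u,\chi_J(u',u)\big)=\psi_Ju',\qquad \Pi\big(u',u,\chi_J(u',u)\big)=\varphi_Ju.
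\]
From now on all unknowns take values in $H\otimes\O$, and all the finite-dimensional maps above are tensored with $1_H$. Put
\[
Y'=H\otimes\big(\R^{128}\oplus\R^m\oplus\R^{40}\oplus(\R^8)^N\big),\qquad Y=H\otimes\big(\R^d\oplus(\R^{64})^N\big).
\]
Write elements of $Y'\otimes\O$ as $(\xi,u',u,x)$, and let $w_0,\dots,w_7$ be the coordinates of $\xi$ named in Lemma \ref{lem:device}. Since $H$ has infinite dimension, there are surjective linear isometries
\[
\vartheta:H\to Y,\qquad (\theta_1,\dots,\theta_N):H\to H^N.
\]
Define maps from $Y'\otimes\O$ to $Y\otimes\O$ by
\begin{align*}
M^0_J(\xi,u',u,x)&=\big(\Delta_J\xi,\ \mathcal C_J(u',u,x)\big),\\
M^1(\xi,u',u,x)&=\vartheta\Big(w_0-r\sum_{k=1}^7S_kw_k\Big)+\Big(\Pi'(u',u,x),\ \big(\theta_\nu\Pi(u',u,x)\big)_{\nu=1}^N\Big).
\end{align*}
The first is a pencil and the second is octonionic linear. Hence $M_J=tM_J^0+M^1$ is a pencil for each $t>0$.

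\emph{Step 2: invertibility for large $t$.} For fixed $J$ decompose uniquely
\[
\xi=y(J)c+\xi^\circ,\qquad x=\chi_J(u',u)+x^\circ,
\]
where $c\in H\otimes\C_J$ and $\xi^\circ\perp\ker\Delta_J$. Let $P_J$ be the idempotent that replaces $\xi^\circ$ and $x^\circ$ by zero and keeps $c,u',u$. It is norm continuous in $J$, and $M_J^0P_J=0$. The operator $\Lambda_J=M_J^0+M^1P_J$ sends $(\xi,u',u,x)$ to
\[
\vartheta(1-K_J)c+\Big(\Delta_J\xi^\circ+\psi_Ju',\ \ \mathcal C_J(0,0,x^\circ)+(\varphi_J\theta_\nu u)_{\nu=1}^N\Big).
\]

We claim that $\Lambda_J$ is bijective. Prescribe its value and apply $\tau_J$, which removes the term in $c$. By Lemma \ref{lem:compl}, the first block has exactly one solution $(\xi^\circ,u')$. The $\nu$th block of the second entry is
\[
\tau_J\big(Ex^{\circ(\nu)}+\varphi_J\theta_\nu u\big)+\text{terms in }x^{\circ(1)},\dots,x^{\circ(\nu-1)}.
\]
The vectors $\theta_1u,\dots,\theta_Nu$ can be chosen independently, and they determine $u$. So Lemma \ref{lem:compl}, applied for $\nu=1,\dots,N$ in turn, gives exactly one solution $(x^\circ,u)$. Finally, $\vartheta(1-K_J)$ maps $H\otimes\C_J$ bijectively onto $Y\otimes\C_J$, so the $\pi_J$-part of the equation has exactly one solution $c$. This proves the claim.

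By continuity and compactness, $\|\Lambda_J^{-1}\|$ and $\|P_J\|$ are bounded on $\Sp$. Moreover,
\[
M_J\big(P_J+t^{-1}(1-P_J)\big)=\Lambda_J+t^{-1}M^1(1-P_J).
\]
We can therefore fix $t$ so large that every $M_J$ is invertible.

\emph{Step 3: the inverse on the slice.} We have $M_J(y(J)c,0,0,0)=\vartheta(1-K_J)c$. Hence
\[
M_J^{-1}z=\big(y(J)(1-K_J)^{-1}\vartheta^{-1}z,\,0,0,0\big)\qquad(z\in Y\otimes\C_J).
\]
Since $(pc)J=p(cJ)$ for $p\in\O$ and $c\in\C_J$, this proves \EJ. Let $v_0=\vartheta\omega$. In $M_J^{-1}v_0$, the $i$th unknown of the register of $w_0$ equals $(1-K_J)^{-1}\omega\otimes e_i$. Let $\phi_0$ apply $\langle\cdot,\eta_i\rangle\otimes1$ to that unknown and sum over $i$. Then \eqref{eq:hJ} gives $\phi_0(M_J^{-1}v_0)=h(J)$. It remains only to identify $Y'$ with $Y$ by an isometry.
\end{proof}

\subsection{Operators that are not sphere invariant}
\begin{proof}[Proof of Theorem \ref{Cthm}(2)]
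\emph{Step 1: the operator.} Take the pencil of Proposition \ref{prop:pencil}. Write it as $M_J=A+\mu+WR_J$, where $A$ is para-linear, $W$ acts on $Y$, and $\mu>\|W\|$. Define real operators $\Gamma',\Gamma''$ on $Y$ by $(\mu+\imath W)^{-1}=\Gamma'+\imath\Gamma''$. Then
\[
\Gamma_J:=\Gamma'+\Gamma''R_J=(\mu+WR_J)^{-1},\qquad M_J=A+\Gamma_J^{-1}.
\]
Let $X=\ell^2(\mathbb Z,Y\oplus Y)$ and $V=X\otimes\O$. Let $\Sigma$ be the shift $(\Sigma\xi)_n=\xi_{n-1}$, and let $j$ act on each entry by $j(y,y')=(-y',y)$. Let $B:Y\to X$ place $(y,0)$ at position $0$. Define $C:X\to Y$ by $C\xi=-2\Gamma'y+2\Gamma''y'$, where $\xi_{-1}=(y,y')$. Put
\[
T_0=2j+\Sigma,\qquad T=T_0-BAC.
\]
Since $CT_0^kB=0$ for all $k\ge0$, we have
\[
T^n=T_0^n-\sum_{k=0}^{n-1}T_0^kBACT_0^{n-1-k}.
\]
Every term is para-linear, so $T$ is power-associative.

\emph{Step 2: its pull-back spectrum.} On the ranges of the projections $P_\pm=(1\mp\imath j)/2$, the complexification of $T_0$ is $\pm2\imath+\Sigma$. The inverse $(z-\Sigma)^{-1}$ equals $\sum_{k\ge0}z^{-k-1}\Sigma^k$ for $|z|>1$ and $-\sum_{k\ge0}z^k\Sigma^{-k-1}$ for $|z|<1$. So for $\operatorname{Im}\lambda\ge0$,
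\[
C(\lambda-T_0)^{-1}B=\begin{cases}0,&|\lambda-2\imath|>1,\\ -C\Sigma^{-1}P_+B=\Gamma'+\imath\Gamma'',&|\lambda-2\imath|<1.\end{cases}
\]
Replacing $\imath$ by $R_J$ respects sums and products of these operators. Thus for $s=\lambda_J$ the operator $Z=R_s-T_0$ is invertible, and $\Gamma:=CZ^{-1}B$ is $0$ in the first case and $\Gamma_J$ in the second. Accordingly $1+\Gamma A$ is $1$ or $\Gamma_JM_J$, and so it is invertible. By the Woodbury formula, $R_s-T=Z+BAC$ has the inverse
\[
(R_s-T)^{-1}=Z^{-1}-Z^{-1}B\,\Theta\,CZ^{-1},\qquad \Theta=A(1+\Gamma A)^{-1}.
\]
In the first case $\Theta=A$. In the second, $\Theta=\Gamma_J^{-1}-\Gamma_J^{-1}M_J^{-1}\Gamma_J^{-1}$. Consequently
\begin{equation}\label{eq:transfer}
C(R_s-T)^{-1}B=\begin{cases}0,&|s-2J|>1,\\ M_J^{-1},&|s-2J|<1,\end{cases}\qquad s=a+bJ,\ b\ge0.
\end{equation}
The maps $B$, $C$, $Z^{-1}$, $\Gamma_J^{-1}$ commute with $R_J$ and $\pi_J$, while $A$ and $M_J^{-1}$ satisfy \EJ. Hence $(R_s-T)^{-1}$ satisfies \EJ\ in both cases. The lower half of $\C_J$ is covered by replacing $J$ with $-J$, which does not change \EJ. By Lemma \ref{lem:powers},
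\[
\sigma^*(T)\subseteq\{a+bJ:\ J\in\Sp,\ a^2+(|b|-2)^2=1\}.
\]
The right side is a compact subset of $U_0$. So $U_0$ is $T$-left-admissible, and $f_0\in\SR_\R(\overline{U_0})$.

\emph{Step 3: the integral.} Let $v=Bv_0$, $\phi=-\phi_0C$ and $g(s)=\phi((R_s-T)^{-1}v)$. By \eqref{eq:odot},
\[
\phi\big(f_0^*(T)_Jv\big)=\frac1{2\pi}\int_{\partial(U_0\cap\C_J)}g(s)\,(ds_Jf_0(s)).
\]
By \eqref{eq:transfer}, $g=0$ on the circle $|s|=4$, and $g=-h(\pm J)$ on the circles $|s\mp2J|=\frac12$. The two small circles are oriented clockwise, and $f_0$ has residue $\frac12$ at each centre. The integral therefore equals $\frac12(h(J)+h(-J))=h(J)$.

\emph{Step 4: the right calculus.} Let $\dagger$ denote the real Hilbert space adjoint. We have $L_p^\dagger=L_{\bar p}$ and $R_p^\dagger=R_{\bar p}$. So $\dagger$ preserves para-linearity and power-associativity, interchanges \EJ\ and \LJ, and satisfies
\[
\big((\ext S)\odot p\big)^\dagger=\bar p\odot\lif(S^\dagger).
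\]
Thus $U_0$ is $T^\dagger$-right-admissible. The substitution $s\mapsto\bar s$ in \eqref{old1} gives $(f_0)_*(T^\dagger)_J=(f_0^*(T)_J)^\dagger$. Write $\phi=\langle\cdot,w\rangle\otimes1$ with $w\in X$. Then $\langle\cdot,v\rangle\otimes1$ takes the value $\overline{h(J)}$ at $(f_0)_*(T^\dagger)_Jw$. Starting from $\bar h$ in place of $h$ completes the proof.
\end{proof}

\begin{rem}\label{rem:gap}
For $v\in\re V$ and octonionic linear $\phi$ we have $\phi\big((\re f_0^*(T)_J)v\big)=\re\phi\big(f_0^*(T)_Jv\big)$. So $\re f_0^*(T)_J$ depends on $J$ whenever $\re h$ does. The proof of \cite[Theorem 7.8]{HRSX} applies the slice Cauchy formula to $g$ on the components of a neighbourhood of $\partial U$. That formula requires a slice function. In our example $g(a+bJ)=-h(J)$ for $b>0$ near the inner boundary, and for even $h$ this is a slice function only if $h$ is constant. The assertions of that theorem on independence of $U$ and continuity in $J$ remain true.
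\end{rem}

\section{Algebraic properties of the functional calculus}
For slice preserving functions, the identity of real parts in \cite[Theorem 1.8]{HRSX} holds for our calculus with no hypothesis on $T$.

\begin{prop}
Let $T\in\BRO$, let $U\supseteq\sigma_S(T)$ be a Cauchy set, and let $f,g\in\SR_\R(\overline U)$ have stems $F,G$. Then
\begin{gather*}
(fg)^\sharp(T)=F(T)\circledcirc g^\sharp(T),\qquad (fg)_\sharp(T)=f_\sharp(T)\circledcirc G(T),\\
\re\big(f_\sharp(T)\circledcirc g^\sharp(T)\big)=\re(fg)^\sharp(T)=\re(fg)_\sharp(T).
\end{gather*}
\end{prop}
\begin{proof}
Both sides of the first identity send $v\in\re V$ to $F(T)G(T)v$. The values of both sides of the second at $x\in V$ have real part $\re(F(T)G(T)x)$. The three operators in the last line send $v\in\re V$ to $\re(F(T)G(T)v)$.
\end{proof}

For power-associative operators, both the real parts and the sphere invariance hypothesis can be removed from \cite[Theorem 1.8]{HRSX}. We omit the index $J$, as Theorem \ref{B} allows.

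\begin{thm}\label{thm:alg}
Let $T$ be power-associative, and let $U$ be both $T$-left-admissible and $T$-right-admissible.
\begin{enumerate}
\item If $f\in\SR_\R(\overline U)$ and $g\in\SR^L(\overline U)$, then $f_*(T)\circledcirc g^*(T)=(fg)^*(T)$.
\item If $f\in\SR^R(\overline U)$ and $g\in\SR_\R(\overline U)$, then $f_*(T)\circledcirc g^*(T)=(fg)_*(T)$.
\item If $f\in\SR_\R(\overline U)$, then $f^*(T)$ is power-associative and $\sigma_S(f^*(T))=f(\sigma_S(T))$. If moreover $g\in\SR^L(\Omega)$ with $\Omega\supseteq f(\sigma_S(T))$, then $g^\sharp(f^*(T))=(g\circ f)^\sharp(T)$.
\end{enumerate}
\end{thm}
\begin{proof}
Denote the stems of $f_{(i)}$ and $g_{(i)}$ by $F_i$ and $G_i$. We use \eqref{eq:odot} and \eqref{eq:all}; the latter shows in particular that $F(T)$ is para-linear for every $f\in\SR_\R(\overline U)$.

(1) For $v\in\re V$,
\[
F(T)\big(g^*(T)v\big)=\sum_iF(T)G_i(T)(ve_i)=\sum_i\big((FG_i)(T)v\big)e_i=(fg)^*(T)v.
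\]

(2) For $x\in V$,
\[
\re\big(f_*(T)G(T)x\big)=\sum_i\re\big(((F_iG)(T)x)e_i\big)=\re\big((fg)_*(T)x\big).
\]

(3) Each $F(T)^n=(F^n)(T)$ is para-linear. The classical identities $\spec(F(T))=F(\spec(T))$ and $G_i(F(T))=(G_i\circ F)(T)$ \cite[Section VII.3]{DS} give the other two assertions, by Theorem \ref{A} and Definition \ref{def:calc}.
\end{proof}

By Example \ref{eg:two}, $\sigma_S$ cannot be replaced by $\sigma^*$ in (3).

\section{Concluding Remarks}

\subsection{Summary}
Table \ref{tab} collects the results for the left calculus of slice preserving functions. The right calculus behaves in the same way.

\begin{table}[ht]
\centering
\caption{Dependence on the imaginary unit}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
Operator & Set enclosed by $U$ & Calculus & Dependence on $J$\\\hline
para-linear & $\sigma_S(T)$ & $f^\sharp(T)=\ext F(T)$ & none\\\hline
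power-associative & $\sigma^*(T)\cup\sigma_*(T)$ & $f^*(T)_J=F(T)$ & none\\\hline
power-associative, $\dim V<\infty$ & $\sigma^*(T)$ & $f^*(T)_J=F(T)$ & none\\\hline
power-associative & $\sigma^*(T)$ & $f^*(T)_J$ & any even analytic\\\hline
\end{tabular}
\end{table}

\subsection{Further questions}
Two problems from \cite[Section 10.3]{HRSX} are not treated here: unbounded operators, and domains without axial symmetry. For the second, Theorem \ref{Cthm} shows that no formula can recover the pull-back resolvent on one slice from its values on another in general. A theory on such domains will need further conditions, and Lemma \ref{lem:half} suggests using the two spectra together.

\begin{thebibliography}{99}
\bibitem{Al} A. Altavilla, \emph{Some properties for quaternionic slice-regular functions on domains without real points}, arXiv:1306.4295.
\bibitem{Ba} J. C. Baez, \emph{The octonions}, Bull. Amer. Math. Soc. \textbf{39} (2002), 145--205.
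\bibitem{BB} E. H. Benabdi and M. Barraa, \emph{A new approach to the S-functional calculus}, arXiv:2005.10136.
\bibitem{Bo} R. Bott, \emph{The stable homotopy of the classical groups}, Ann. of Math. \textbf{70} (1959), 313--337.
\bibitem{CSS} F. Colombo, I. Sabadini and D. C. Struppa, \emph{Noncommutative Functional Calculus}, Progress in Mathematics 289, Birkh\"auser, 2011.
\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.
\bibitem{Ga} J. Gantner, \emph{Operator theory on one-sided quaternionic linear spaces: intrinsic S-functional calculus and spectral operators}, arXiv:1803.10524.
\bibitem{GP} R. Ghiloni and A. Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. \textbf{226} (2011), 1662--1691.
\bibitem{GR} R. C. Gunning and H. Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.
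\bibitem{Hi} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.
\bibitem{HRSX} Q. Huo, G. Ren, I. Sabadini and Z. Xu, \emph{Octonionic Riesz-Dunford functional calculus}, arXiv:2605.07183.
\bibitem{Va} F.-H. Vasilescu, \emph{Spectrum and analytic functional calculus in real and quaternionic frameworks}, arXiv:2003.05263.
\end{thebibliography}
\end{document}
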